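\documentclass[letterpaper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=7em]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\ml}{m_{\mathrm l}}
\newcommand{\mr}{m_{\mathrm r}}
\newcommand{\mlr}{{(\ml,\mr)}}
\newcommand{\ee}{\mathbf e}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\rmJ}{\mathrm J}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}_2}
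\newcommand{\del}{\partial}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Pseudodifferential Jacobi forms of every weight]
{Pseudodifferential Jacobi forms of every weight and\\
the curve of geometric Rankin-Cohen brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11F50, 11F60; Secondary 32W25, 33C45}
\keywords{Jacobi forms, pseudodifferential operators, Rankin-Cohen brackets}

\begin{abstract}
Raum and Shepler lifted Jacobi forms of integral weight $k\geq2$ and nonzero
scalar index to pseudodifferential operators in the elliptic variable. They
obtained a variety of Rankin-Cohen brackets of expected dimension~$1$.
We determine exactly when an equivariant lift exists, for all complex weights
and all matrix indices, and we give it in closed form. For nonzero scalar index
it exists in every integral weight. We decompose the space of Jacobi
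pseudodifferential operators with no condition on the weight or on the rank of
the index. As an application, we show that the geometric brackets span all
Rankin-Cohen brackets. This holds for matrix indices whenever the brackets are
defined, and for scalar indices in all integral weights outside two explicit
families. For positive weights and $\nu\geq4$, the $\nu$-th brackets of Raum and
Shepler trace out birationally a nondegenerate curve of degree $\nu$ in
$\PP^{\lfloor\nu/2\rfloor}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cohen, Manin, and Zagier~\cite{CMZ} explained the Rankin-Cohen brackets of
modular forms by lifting modular forms to invariant pseudodifferential operators
and multiplying the lifts. In 2026, Raum and Shepler~\cite{RS} developed such a
theory for Jacobi forms, using operators in the elliptic variable $z$.
A new feature is that Jacobi forms have many brackets raising the weight
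by~$\nu$. B\"ocherer~\cite{Boecherer} found that they form a space $\RC_\nu$ of
generic dimension $\lfloor\nu/2\rfloor+1$, and Choie and Eholzer~\cite{CE}
spanned this space by an explicit polynomial family.
We answer two questions here. For which weights and indices does the lift exist?
And which brackets does the multiplication of operators produce?

\subsection{Raum-Shepler}
Each decomposition $m=\ml+\mr$ of an index gives an action of the real Jacobi
group $G$ on the space $\Psi_{-k}$ of pseudodifferential operators of order at
most $-k$. The main theorem of~\cite[Section~7]{RS} states that the projection
onto the top coefficient has a $G$-equivariant splitting $\Upsilon$ when
$2\leq k\in\ZZ$ and $0\neq m\in\CC$. The map $\Upsilon$ is given by a recursion.
It identifies $\prod_{k\geq2}\rmJ_{k,m}$ with the Jacobi pseudodifferential
operators of order at most $-2$, and it yields brackets
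$[\ ,\ ]^t_{(\nu)}$ depending on $t\in\CC$, see~\cite[Sections~8 and~9]{RS}.

The bound $k\geq 2$ is needed there because the proof separates the graded
pieces by the eigenvalues $2\pi i\,m\,k(k-3)$ of a Casimir operator. The
brackets define a subvariety of $\PP(\RC_\nu)$ of expected dimension $1$, whose
actual dimension, linear span, and degree are not determined in~\cite{RS}.

\subsection{Equivariant splitting}
We work with $N\geq1$ elliptic variables, so that $\ml$ and $\mr$ are complex
symmetric $N\times N$ matrices. The setting of~\cite{RS} is $N=1$. Call a weight
$k\in\CC$ \emph{resonant} if $k-N/2\in\{0,-1,-2,\dots\}$.

\medskip\noindent
{\bf Theorem~\ref{Splitting}.}
{\em The projection of $\Psi_{-k}$ onto the top coefficient has a continuous
$G$-equivariant splitting if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $m$ is invertible and $k$ is not resonant;
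\item[(b)] $\rk m=\rk\ml+\rk\mr$;
\item[(c)] $N=1$ and $k=0$.
\end{enumerate}
In case {\rm(a)} the splitting is unique and has the closed
form~\eqref{ClosedForm}.}

\medskip
For $N=1$ and $m\ne0$, the sequence therefore splits in every integral weight.
If also $\ml\mr\neq0$, it fails to split exactly for
$k=\frac12,-\frac12,-\frac32,\dots$.

\subsection{Jacobi forms}
On passing to invariants of the discrete Jacobi group, the obstruction at
resonant weights disappears. The kernel of the index still matters. It is
recorded by an explicit space $S^0_{-k}$ of homogeneous symbols, which consists
of all symbols of degree $-k$ when $m$ is invertible.

\medskip\noindent
{\bf Theorem~\ref{JacobiIso}.}
{\em For every $k\in\CC$ and all indices $\ml,\mr$ with rational sum $m$,
\[
\prod_{n\geq0}\rmJ_{k+n,m}\otimes S^0_{-k-n}\ \cong\ \big(\rmJ\Psi_\mlr\big)_{-k}\,.
\]
This holds for holomorphic, cuspidal, weak, and weakly holomorphic Jacobi forms
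of any level.}

\subsection{Rankin-Cohen brackets}
We call a bracket \emph{geometric} if it arises by multiplying two lifts, see
Definition~\ref{Geometric}. In several variables these brackets always suffice.

\medskip\noindent
{\bf Theorem~\ref{SpanN}.}
{\em Let $N\geq2$. Suppose $m,m',m+m'$ are invertible and $k,k',k+k'$ are not
resonant. Then the geometric brackets span $\RC_\nu$ for every $\nu\geq0$.}

\medskip
For $N=1$ the geometric brackets are the multiples of $[\ ,\ ]^t_{(\nu)}$, which
are now defined for all integral weights whenever $mm'(m+m')\ne0$.

\medskip\noindent
{\bf Theorem~\ref{SpanOne}.}
{\em Let $k,k'\in\ZZ$. The brackets $[\ ,\ ]^t_{(\nu)}$ span $\RC_\nu$, with two
exceptions. If none of $k$, $k'$, $1-k-k'-\nu$ is positive, the brackets vanish.
If one of these three numbers is $1$ and the other two are negative and odd, the
brackets span a hyperplane.}

\medskip\noindent
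{\bf Theorem~\ref{Curve}.}
{\em Let $k,k'\geq1$ be integers and $\nu\geq2$. The bracket $[\ ,\ ]^t_{(\nu)}$
is nonzero for every $t$. For $\nu=2,3$ the resulting map
$\PP^1\to\PP(\RC_\nu)\cong\PP^1$ has degree $\nu$. For $\nu\geq4$ it is
birational onto a nondegenerate curve of degree $\nu$ in
$\PP(\RC_\nu)\cong\PP^{\lfloor\nu/2\rfloor}$.}

\medskip
So the dimension expected in~\cite{RS} is attained for all $\nu\ge2$. For
$\nu\le1$ the ambient space is a point. We do not compute the degree when a
weight is nonpositive.

\subsection{Completing the square}
We replace the Casimir operator by a formal translation of $z$ in the direction
of $\del/\del\xi$, where $\xi$ is the symbol variable. This completes a square
in the factor of automorphy and turns pseudodifferential operators into
Jacobi-like series. Jacobi forms were lifted to such series by
Choie~\cite{Choie}, who put the heat operator into the Cohen-Kuznetsov series;
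see also~\cite[Section~5]{CE}, and see~\cite{ChoieKim,RamakrishnanSahu} for
matrix index. Our formula for $\Upsilon$ is Choie's series followed by the
translation. The use of $E_2$ in Section~\ref{sec:Jacobi} is a classical device,
compare~\cite[Section~5]{Zagier}. Resonant weights and hypergeometric formulas
also occur in equivariant quantization, see~\cite{DLO,DO}. Our study of the
curve uses a residue pairing, as in~\cite{CMZ}, and Dougall's linearization
formula for Gegenbauer polynomials.

\subsection{Outline}
Section~\ref{sec:Setting} sets up the operators, and Section~\ref{sec:Slash}
puts the slash action into normal form. We prove the splitting criterion in
Section~\ref{sec:Splitting} and treat Jacobi forms in Section~\ref{sec:Jacobi}.
Section~\ref{sec:RC} describes brackets by their symbols, and
Section~\ref{sec:Curve} treats scalar indices. Two positivity lemmas are proved
in Appendix~\ref{sec:Appendix}.

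\subsection{Notation}
We write $\ee(x)=e^{2\pi ix}$, $(x)_j=x(x+1)\cdots(x+j-1)$, and $m[z]=z\T mz$.
Vectors, including the gradient $\del_z$, are columns. We abbreviate
$\hat k=k-N/2$. Tensor products are algebraic and over $\CC$.

\section{Jacobi group and pseudodifferential operators}
\label{sec:Setting}

We refer to~\cite{EZ} and~\cite{Ziegler} for background on Jacobi forms.

\subsection{The Jacobi group}
Let $\cO$ be the space of holomorphic functions of
$(\tau,z)\in\mathbb H\times\CC^N$. An \emph{index} is a complex symmetric
$N\times N$ matrix. Let $G$ be the semidirect product of the universal cover
$\SLt(\RR)$ with the Heisenberg group, the usual central extension of
$\RR^N\times\RR^N$ by the real symmetric matrices. This connected group acts on
$\cO$, in weight $k\in\CC$ and index $m$, by
\[
\phi\,|_{k,m}\,g=(c\tau+d)^{-k}\,\alpha_m(g;\tau,z)\,(\phi\circ g).
\]
It is generated by the matrices
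$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, each with a
branch of $\log(c\tau+d)$, and the elements $[\lambda,\mu]$ for
$\lambda,\mu\in\RR^N$. For the latter we set $(c,d)=(0,1)$. On these generators,
\begin{align*}
\gamma(\tau,z)&=\Big(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d}\Big),
&\alpha_m(\gamma;\tau,z)&=\ee\Big(\frac{-c\,m[z]}{c\tau+d}\Big),\\
{[\lambda,\mu]}(\tau,z)&=(\tau,\,z+\lambda\tau+\mu),
&\alpha_m([\lambda,\mu];\tau,z)&=\ee\big(m[\lambda]\tau+2\lambda\T mz\big).
\end{align*}
The complexified Lie algebra $\frakg$ is thus generated by elements which act as
$\del_\tau$, the entries of $\del_z$, the entries of
$Y=\tau\del_z+4\pi i\,mz$, and
\[
H_k=2\tau\del_\tau+z\T\del_z+k,\qquad
X_k=\tau^2\del_\tau+\tau(z\T\del_z+k)+2\pi i\,m[z].
\]

\subsection{Pseudodifferential operators}
Fix an open ball $U\subset\CC^N$ whose closure avoids $0$. Denote its coordinate
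by $\xi$ and put $y=\del_\xi$. Let $S_{-k}$ be the space of holomorphic
functions $h$ on $U$ with $\xi\T y\,h=-kh$. The space of
\emph{pseudodifferential operators} of order at most $-k$ is
\[
\Psi_{-k}=\Big\{\psi=\sum_{n\geq0}\psi_n:\ \psi_n\in\cO\otimes S_{-k-n}\Big\},
\qquad\text{with product}\quad
\psi\star\psi'=\sum_{p\in\ZZ_{\geq0}^N}\frac1{p!}\,(y^p\psi)(\del_z^p\psi').
\]
The series are formal. Since $y$ lowers the order, power series in $y$ act on
$\Psi_{-k}$. For $N=1$ we have $S_{-k}=\CC\,\xi^{-k}$, and we recover the
operators of~\cite{RS} by reading $\xi$ as $\del/\del z$.

The set $W$ of $v\in\CC^N$ such that $v\T\xi$ has no zero on $\overline U$ is
open and nonempty. Suppose $N\geq2$. Take linearly independent $v,v'\in W$, and
put $\ell=v\T\xi$ and $\ell_0=(v')\T\xi$. The functions $\ell^p\ell_0^q$, for
$p\in\ZZ$ and $q\in\CC$, are linearly independent. For a form $P$ of degree $j$,
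the Leibniz rule gives
\begin{equation}\label{TopPole}
P(y)\big(\ell^{-1}\ell_0^{1-k}\big)\ \in\
(-1)^jj!\,P(v)\,\ell^{-1-j}\ell_0^{1-k}
+\sum_{0\le l<j}\CC\,\ell^{-1-l}\ell_0^{1-k-j+l}.
\end{equation}

\begin{lemma}\label{Faithful}
A nonzero form $P$ of degree $j\geq1$ satisfies $P(y)S_{-k}=0$ only if $N=1$ and
$-k\in\{0,\dots,j-1\}$.
\end{lemma}
\begin{proof}
For $N=1$ this is clear. For $N\geq2$, choose $v\in W$ with $P(v)\neq0$
in~\eqref{TopPole}.
\end{proof}

\section{Slash action in normal form}
\label{sec:Slash}

Fix indices $\ml$ and $\mr$, and put $m=\ml+\mr$.

\subsection{Slash action}
For $h\in S_{-k}$, set $g^*(\phi h)=(c\tau+d)^{-k}(\phi\circ g)\,h$, and extend
$g^*$ termwise to series. Then
\begin{equation}\label{Chain}
g^*\del_z=(c\tau+d)\,\del_z\,g^*\qquad\text{and}\qquad
g^*y=(c\tau+d)^{-1}\,y\,g^*,
\end{equation}
so $g^*$ respects $\star$. Following~\cite[Section~4]{RS}, where this action is
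written $|_{0,\mlr}$, we define
\begin{equation}\label{Slash}
\psi\,|_\mlr\,g\ =\ \alpha_{\ml}(g)\star g^*\psi\star\alpha_{\mr}(g)
\ =\ \alpha_{\ml}(g;\tau,z)\,\alpha_{\mr}(g;\tau,z+y)\,g^*\psi .
\end{equation}
The second equality is Taylor's formula. Since $\alpha_t\alpha_{-t}=1$ for every
index $t$,
\begin{equation}\label{Mult}
\big(\psi\,|_{(\ml,t)}\,g\big)\star\big(\psi'\,|_{(-t,\mr)}\,g\big)
=(\psi\star\psi')\,|_\mlr\,g .
\end{equation}
We also use the termwise action $\psi\,|_{\bullet,m}\,g=\alpha_m(g)\,g^*\psi$.
We write $H_\bullet$ and $X_\bullet$ for the operators that act as $H_k$ and
$X_k$ on each $\cO\otimes S_{-k}$.

\subsection{The normal form}
Let
\[
S^0_{-k}=\big\{h\in S_{-k}:\ (v\T\mr y)\,h=0\ \text{ for all }v\in\ker m\big\},
\]
and let $\Psi^0_{-k}$ consist of the series with all
$\psi_n\in\cO\otimes S^0_{-k-n}$. Choose a symmetric matrix $m^-$ with
$mm^-m=m$; one exists because $m$ is congruent to a diagonal matrix. Define
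\[
A=m^-\mr,\qquad \Sigma=\exp\big(\del_z\T Ay\big),\qquad
\Delta=(\mr-\mr m^-\mr)[y].
\]
The operators $\Sigma^{\pm1}$ and $\Delta$ preserve $\Psi^0_{-k}$. If $m$ is
invertible, then $\Psi^0_{-k}=\Psi_{-k}$ and $\Delta=(\ml m^{-1}\mr)[y]$.

\begin{prop}\label{NormalForm}
For $\psi\in\Psi^0_{-k}$ and each generator $g=\gamma$ or $g=[\lambda,\mu]$,
\[
(\Sigma\psi)\,|_\mlr\,g\ =\
\Sigma\ \ee\Big(\frac{-c\,\Delta}{c\tau+d}\Big)\big(\psi\,|_{\bullet,m}\,g\big).
\]
Hence, after conjugation by $\Sigma$, the generators of $\frakg$ act on
$\Psi^0_{-k}$ as $\del_\tau$, $\del_z$, $Y$, $H_\bullet$, and
$X_\bullet+2\pi i\Delta$.
\end{prop}
\begin{proof}
The columns of $1-m^-m$ lie in $\ker m$. Transposing gives $(1-mm^-)\mr y=0$ on
$\Psi^0_{-k}$, that is, $mAy=\mr y$. So on this space
\[
\ml z+\mr(z+y)=m(z+Ay)\qquad\text{and}\qquad
\ml[z]+\mr[z+y]=m[z+Ay]+\Delta .
\]
The factor in front of $g^*$ in~\eqref{Slash} therefore equals
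$\ee\big(\frac{-c\Delta}{c\tau+d}\big)\,\alpha_m(g;\tau,z+Ay)$. Now $\Sigma$
commutes with $g^*$ by~\eqref{Chain}, and
$f(\tau,z+Ay)\,\Sigma=\Sigma\,f(\tau,z)$ for $f\in\cO$. This proves the formula.
The last assertion follows by differentiating it.
\end{proof}

\begin{lemma}\label{Rank}
We have $\rk m=\rk\ml+\rk\mr$ if and only if $\mr\ker m=0$ and
$\mr-\mr m^-\mr=0$.
\end{lemma}
\begin{proof}
The matrix
$M=\left(\begin{smallmatrix}m&\mr\\ \mr&\mr\end{smallmatrix}\right)$ of the
quadratic form $\ml[z]+\mr[z+y]$ has rank $\rk\ml+\rk\mr$. If this equals
$\rk m$, the first block column of $M$ has the same kernel as $m$, so
$\mr\ker m=0$. Whenever $\mr\ker m=0$, completing the square as above shows that
$M$ is congruent to $m\oplus(\mr-\mr m^-\mr)$. Both implications follow.
\end{proof}

\section{Equivariant splitting in all weights}
\label{sec:Splitting}

\subsection{Exact sequence}
The top coefficient $\pi(\psi)=\psi_0$ gives an exact sequence of $G$-modules
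\begin{equation}\label{Sequence}
0\longrightarrow\big(\Psi_{-k-1},|_\mlr\big)\longrightarrow
\big(\Psi_{-k},|_\mlr\big)\overset{\pi}{\longrightarrow}
\big(\cO,|_{k,m}\big)\otimes S_{-k}\longrightarrow0 .
\end{equation}
A \emph{splitting} is a linear $G$-equivariant right inverse $\Upsilon$ of $\pi$
that is continuous in the following sense: for fixed $h$, each coefficient of
$\Upsilon(\phi h)$ depends continuously on $\phi$ under locally uniform
convergence. A splitting is $\frakg$-equivariant. Conversely, a
$\frakg$-equivariant map given by differential operators is $G$-equivariant.
Indeed, $\Upsilon(\psi|g_s)|g_{-s}$ then has derivative zero along each
one-parameter subgroup $g_s$, and $G$ is connected.

\subsection{The splitting criterion}
For invertible $m$ and nonresonant $k$, we use the heat operator and the Bessel
series
\[
D_m=8\pi i\,\del_\tau-m^{-1}[\del_z],\qquad
T_k(x)=\sum_{j\geq0}\frac{x^j}{4^j\,j!\,(\hat k)_j}\,.
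\]

\begin{theorem}\label{Splitting}
Let $k\in\CC$ and let $\ml,\mr$ be any indices. The sequence~\eqref{Sequence}
has a splitting if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $m$ is invertible and $k$ is not resonant;
\item[(b)] $\rk m=\rk\ml+\rk\mr$;
\item[(c)] $N=1$ and $k=0$.
\end{enumerate}
In case {\rm(a)} the splitting is unique, and it is
\begin{equation}\label{ClosedForm}
\Upsilon_{k,\mlr}(\phi h)=\Sigma\,T_k(D_m\Delta)(\phi h)
=\exp\big(\del_z\T m^{-1}\mr y\big)
\sum_{j\geq0}\frac{(D_m^j\phi)\,(\Delta^jh)}{4^j\,j!\,(k-N/2)_j}\,.
\end{equation}
\end{theorem}

\begin{remark}
For $N=1$, write $\mathbb L_m=mD_m$ for the heat operator used in~\cite{RS}.
Then
\[
\Upsilon_{k,\mlr}(\phi\,\xi^{-k})=\sum_{l,j\geq0}
\frac{(-1)^l\,(k)_{l+2j}}{4^j\,l!\,j!\,(k-\frac12)_j}\
\frac{\ml^{\,j}\,\mr^{\,l+j}}{m^{l+2j}}\
\big(\del_z^l\,\mathbb L_m^j\phi\big)\ \xi^{-k-l-2j}.
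\]
By uniqueness, this solves the recursion of~\cite[Section~7]{RS} when
$k\geq2$. For any $N$, the equivariance of~\eqref{ClosedForm} is an identity of
holomorphic differential operators. It thus holds for smooth and for meromorphic
$\phi$ as well.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{Splitting}]
\emph{Existence.} Assume (a), and write $D=D_m$. Then $D$ commutes with
$\del_\tau$, $\del_z$, and $Y$, and $DH_k=H_{k+2}D$. The commutator
$\big[m^{-1}[\del_z],\,m[z]\big]=4z\T\del_z+2N$ gives
$DX_k=X_{k+2}D+8\pi i\,\hat k$. By induction,
\[
D^jX_k=X_{k+2j}D^j+8\pi i\,j(\hat k+j-1)\,D^{j-1}.
\]
So $\Theta=T_k(D\Delta)$ commutes with $\del_\tau,\del_z,Y$, and satisfies
$\Theta H_k=H_\bullet\Theta$ and $\Theta X_k=(X_\bullet+2\pi i\Delta)\Theta$.
By Proposition~\ref{NormalForm}, $\Sigma\Theta$ is a splitting. In case (b),
Lemma~\ref{Rank} gives $\Psi^0_{-k}=\Psi_{-k}$ and $\Delta=0$, so $\Sigma$ is a
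splitting. In case (c) we have $S_0=\CC$, and the inclusion
$\cO\subset\Psi_0$ is a splitting.

\emph{Necessity.} Let $\Upsilon$ be a splitting and let $h\in S_{-k}$. The
series $\Upsilon(1\cdot h)$ is killed by $\del_\tau$ and $\del_z$, and it has
eigenvalue $k$ under $H_\bullet$. Hence it equals $h$. For $v\in\ker m$, the
operator $v\T Y$ kills $1\in\cO$. By~\eqref{Slash}, the same element of $\frakg$
acts on $\Psi_{-k}$ as $v\T(Y+4\pi i\,\mr y)$. Thus $(v\T\mr y)h=0$.

Suppose from now on that $m$ is invertible or that (c) fails. Then
$\mr\ker m=0$ by Lemma~\ref{Faithful}, and Proposition~\ref{NormalForm} applies
to all of $\Psi_{-k}$. Put $\theta(\phi)=\Sigma^{-1}\Upsilon(\phi h)$, so that
$\theta(1)=h$. Let $r=\rk m=\operatorname{tr}(m^-m)$. We have
$m^-[Y]\,1=4\pi i\,r\tau+(4\pi i)^2m[z]$, and $Y$ commutes with multiplication
by $\tau$. Therefore, in every weight $k$,
\begin{equation}\label{Raise}
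\Big(X_k-\frac1{8\pi i}\,m^-[Y]\Big)\,\tau^j=\Big(j+k-\frac r2\Big)\,\tau^{j+1}.
\end{equation}
The series $\theta(\tau^j)$ is killed by $\del_z$ and $\del_\tau^{j+1}$, so it
is a polynomial in $\tau$ alone. Let $h_j$ be its value at $\tau=0$. Applying
$\theta$ to~\eqref{Raise} and setting $\tau=0$ gives
\begin{equation}\label{Obstruction}
2\pi i\,\Delta h_j=\Big(j+k-\frac r2\Big)\,h_{j+1},\qquad h_0=h.
\end{equation}

Now suppose that (a) and (c) both fail. If $m$ is invertible, then $\hat k=-j$
for some $j\geq0$, and~\eqref{Obstruction} gives $\Delta^{j+1}h=0$. If $m$ is
singular, choose $0\neq v\in\ker m$ and a linear form $\zeta(z)$ with
$\zeta(v)=1$. Then $v\T Y=\tau\,v\T\del_z$, so
\[
\theta(\tau)=\theta(v\T Y\zeta)=\tau\,v\T\del_z\,\theta(\zeta)
=\tau\,\theta(1)=\tau h .
\]
Hence $h_1=0$, and~\eqref{Obstruction} gives $\Delta h=0$. In either case a
power of $\Delta$ kills $S_{-k}$. If $N\geq2$, or if $N=1$ and
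$k\in\frac12+\ZZ$, then $\mr-\mr m^-\mr=0$ by Lemma~\ref{Faithful}. The only
other case is $N=1$ and $m=0$, where $\mr\ker m=0$ means $\mr=0$. So (b) holds
by Lemma~\ref{Rank}.

\emph{Uniqueness.} In case (a), the $\frakg$-submodule of $\cO$ generated by $1$
contains $\CC[\tau]$ by~\eqref{Raise}. Since $4\pi i\,mz=Y-\tau\del_z$,
induction on the degree in $z$ shows that it contains all polynomials. These are
dense in $\cO$, so $\Upsilon$ is determined by $\Upsilon(1\cdot h)=h$.
\end{proof}

If $k$ is not resonant, neither is $k+n$ for $n\geq0$. Subtracting lifts of top
coefficients one at a time gives the following decomposition.

\begin{cor}\label{FullIso}
Let $m$ be invertible and $k$ nonresonant. The maps $\Upsilon_{k+n,\mlr}$ sum to
a filtered $G$-isomorphism
\[
\Upsilon_\mlr:\ \prod_{n\geq0}\big(\cO,|_{k+n,m}\big)\otimes S_{-k-n}
\ \overset{\cong}{\longrightarrow}\ \big(\Psi_{-k},|_\mlr\big).
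\]
For odd $N$, this decomposes the whole space of operators of integral order.
\end{cor}

\section{Applications to Jacobi forms}
\label{sec:Jacobi}

In this section $m=\ml+\mr$ has rational entries. We fix a subgroup
$\Gamma\subset\SLt(\ZZ)$ and a character $\chi$ of~$\Gamma$.

\subsection{Jacobi pseudodifferential operators}
Let $E_2=1-24\sum_{n\geq1}\sigma_1(n)\,\ee(n\tau)$. A \emph{growth condition} is
a subspace $\cR\subset\cO$ stable under $\del_\tau$, $\del_z$, and
multiplication by $E_2$. For example, take the Fourier series
$\sum c(n,r)\,\ee(n\tau+r\T z)$ supported where
$\left(\begin{smallmatrix}n&r\T/2\\ r/2&m\end{smallmatrix}\right)$ is positive
semidefinite, or where it is positive definite, or where $n\geq0$, or with $n$
bounded below. These choices lead to holomorphic, cuspidal, weak, and weakly
holomorphic Jacobi forms. The first is the case studied in~\cite{RS}.

\begin{definition}
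The space $(\rmJ\Psi_\mlr)_{-k}$ consists of the $\psi\in\Psi_{-k}$ such that,
for the action $|_\mlr$,
\begin{enumerate}
\item[(i)] $\psi\,|\,[\lambda,\mu]=\psi$ for $\lambda,\mu\in\ZZ^N$, and
$\psi\,|\,\gamma=\chi(\gamma)\psi$ for $\gamma\in\Gamma$;
\item[(ii)] $(\psi\,|\,\gamma)_n\in\cR\otimes S_{-k-n}$ for all
$\gamma\in\SLt(\ZZ)$ and $n\geq0$.
\end{enumerate}
The space $\rmJ_{k,m}$ of Jacobi forms consists of the $\phi\in\cO$ which
satisfy (i) for the action $|_{k,m}$ and have $\phi\,|\,\gamma\in\cR$ for all
$\gamma\in\SLt(\ZZ)$.
\end{definition}

\subsection{Decomposition for all weights and indices}

\begin{theorem}\label{JacobiIso}
For every $k\in\CC$, the operator
$\Upsilon^E=\Sigma\ \ee\big(\frac{\pi i}6E_2\,\Delta\big)$ gives an isomorphism
\[
\prod_{n\geq0}\rmJ_{k+n,m}\otimes S^0_{-k-n}
\ \overset{\cong}{\longrightarrow}\ \big(\rmJ\Psi_\mlr\big)_{-k}\,.
\]
If $m$ is invertible and $k$ is not resonant, so does the $G$-equivariant map
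$\Upsilon_\mlr$.
\end{theorem}
\begin{proof}
The function $\eta=\frac{\pi i}6E_2$ satisfies
$(c\tau+d)^{-2}\eta(\gamma\tau)=\eta(\tau)+\frac c{c\tau+d}$ for
$\gamma\in\SLt(\ZZ)$. Hence
\[
\gamma^*\,\ee(\eta\Delta)
=\ee\Big(\frac{c\,\Delta}{c\tau+d}\Big)\,\ee(\eta\Delta)\,\gamma^*.
\]
By Proposition~\ref{NormalForm}, $\Upsilon^E$ intertwines $|_{\bullet,m}$ with
$|_\mlr$ on $\Psi^0_{-k}$, for these $\gamma$ and for all $[\lambda,\mu]$. It
preserves top coefficients, and it preserves the property of having coefficients
in $\cR$. So it maps the product injectively into $(\rmJ\Psi_\mlr)_{-k}$. The
same is true of $\Upsilon_\mlr$ when that map is defined.

Surjectivity follows by successive subtraction once we know, for every $k$, that
each $\psi\in(\rmJ\Psi_\mlr)_{-k}$ has $\psi_0\in\rmJ_{k,m}\otimes S^0_{-k}$.
By~\eqref{Sequence}, $\psi_0\in\rmJ_{k,m}\otimes S_{-k}$. Let
$v\in\ZZ^N\cap\ker m$. Invariance under $[0,v]$ and $[v,0]$ says that
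\[
\psi(\tau,z+v)=\psi(\tau,z)=\ee(2v\T\mr y)\,\psi(\tau,z+v\tau).
\]
Fix $\tau,z,\xi$, and put $f_n(s)=\psi_n(\tau,z+sv,\xi)$. The entire function
$f_0$ has periods $1$ and $\tau$, so it is constant. Next,
\[
f_1(s+1)=f_1(s),\qquad f_1(s+\tau)=f_1(s)-4\pi i\,(v\T\mr y)\psi_0 ,
\]
and the last term does not depend on $s$. So $f_1'$ is entire and doubly
periodic, hence constant. Since $f_1$ has period $1$, it is constant too. Thus
$(v\T\mr y)\psi_0=0$. Such vectors $v$ span $\ker m$ because $m$ is rational.
\end{proof}

\begin{remark}
Let $N=1$. For $m\neq0$ we obtain
$\prod_{n\geq0}\rmJ_{k+n,m}\cong(\rmJ\Psi_\mlr)_{-k}$ for every $k$. This
includes the weak Jacobi forms $\phi_{-2,1}$ and $\phi_{0,1}$ of~\cite{EZ}. For
$m=0\neq\mr$, we have $S^0_{-k}=0$ unless $k=0$. Then no nonzero modular form of
nonzero weight is the top coefficient of an invariant operator.
\end{remark}

\section{Rankin-Cohen brackets for Jacobi forms}
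\label{sec:RC}

From now on $m$, $m'$, and $m+m'$ are invertible indices, and $k$, $k'$, and
$K=k+k'$ are nonresonant weights. The matrix
$Q=m^{-1}+m'^{-1}=m^{-1}(m+m')m'^{-1}$ is then invertible.

\subsection{Rankin-Cohen brackets and their symbols}
Let $\RC_\nu$ be the space of bilinear holomorphic differential operators
$f:\cO\times\cO\to\cO$ with constant coefficients such that
\[
f\big(\phi\,|_{k,m}\,g,\ \phi'\,|_{k',m'}\,g\big)
=f(\phi,\phi')\,|_{K+\nu,\,m+m'}\,g\qquad\text{for all }g\in G.
\]
Take $\phi=e^{a\tau+b\T z}$ and $\phi'=e^{a'\tau+(b')\T z}$. These are
eigenfunctions of $D_m$ and $D_{m'}$, with eigenvalues
$w_1=8\pi ia-m^{-1}[b]$ and $w_2=8\pi ia'-m'^{-1}[b']$. The \emph{symbol}
$f(\phi,\phi')/(\phi\phi')$ is a polynomial in $w_1,w_2,b,b'$. Its restriction
$B(w_1,w_2,b)$ to $b'=-b$ is the \emph{reduced symbol} of $f$. We give $w_1,w_2$
degree $2$ and the entries of $b$ degree $1$. For $N=1$, the next lemma recovers
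B\"ocherer's dimension formula~\cite{Boecherer}.

\begin{lemma}\label{Symbols}
The reduced symbol identifies $\RC_\nu$ with the homogeneous polynomials $B$ of
degree $\nu$ satisfying
\begin{equation}\label{PDE}
\Big(w_1\del_{w_1}^2+\hat k\,\del_{w_1}+w_2\del_{w_2}^2+\hat k'\del_{w_2}
+\tfrac14Q^{-1}[\del_b]\Big)B=0 .
\end{equation}
So $\RC_\nu$ has the same dimension as the space $\mathcal P_\nu$ of homogeneous
polynomials of degree $\nu$ in $w_1,b$. If $N=1$ and $\nu=2n+\epsilon$ with
$\epsilon\in\{0,1\}$, the coefficient of $b^\epsilon$ in $B$ identifies
$\RC_\nu$ with the span of $w_1^jw_2^{n-j}$, $0\leq j\leq n$.
\end{lemma}
\begin{proof}
Covariance under $H$ says that the symbol is homogeneous of degree $\nu$. The
element $[\lambda,0]$ fixes $w_1,w_2$ and adds $4\pi i(m\lambda,m'\lambda)$ to
$(b,b')$. So covariance under $Y$ says that the symbol equals $B(w_1,w_2,b_0)$,
where $b_0=b-m(m+m')^{-1}(b+b')$.

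Assume these two conditions. Since $[\del_\tau,X_k]=H_k$ and $[\del_z,X_k]=Y$,
the operator
\[
f(X_k\phi,\phi')+f(\phi,X_{k'}\phi')-X_{K+\nu}f(\phi,\phi')
\]
commutes with translations. Its coefficients are polynomials, hence constants,
and we may compute them at $(\tau,z)=(0,0)$. There the last term vanishes. On
the exponential $\phi$, the operator $X_k$ acts as
$a\del_a^2+(b\T\del_b+k)\del_a+2\pi i\,m[\del_b]$. In the coordinates $(w_1,b)$
this is $8\pi i\big(w_1\del_{w_1}^2+\hat k\,\del_{w_1}+\frac14m[\del_b]\big)$.
The same holds for $\phi'$, and $m[\del_b]+m'[\del_{b'}]$ acts on functions of
$b_0$ as $Q^{-1}[\del_{b_0}]$. So covariance under $X$ is
equivalent to~\eqref{PDE}.

Expand $B$ in powers of $w_2$. Since $(j+1)(\hat k'+j)\neq0$ for $j\geq0$,
equation~\eqref{PDE} determines each coefficient from the previous one and
leaves the constant term in $\mathcal P_\nu$ free. For $N=1$, expanding in
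powers of $b$ instead gives the last assertion.
\end{proof}

\subsection{Geometric brackets}
Fix an index $t$ and symbols $h\in S_{-k}$ and $h'\in S_{-k'}$. By
Corollary~\ref{FullIso}, there are unique
$\beta_\nu(\phi,\phi')\in\cO\otimes S_{-K-\nu}$ with
\[
\Upsilon_{k,(m-t,\,t)}(\phi h)\star\Upsilon_{k',(-t,\,t+m')}(\phi'h')
=\sum_{\nu\geq0}\Upsilon_{K+\nu,(m-t,\,t+m')}\big(\beta_\nu(\phi,\phi')\big).
\]
Each $\beta_\nu$ is a bilinear differential operator with constant coefficients
in $S_{-K-\nu}$, and it is covariant by~\eqref{Mult}.

\begin{definition}\label{Geometric}
A \emph{geometric bracket} is an element $\Lambda\circ\beta_\nu$ of $\RC_\nu$,
for some $t,h,h'$ and some linear functional $\Lambda$ on $S_{-K-\nu}$. For
$N=1$, $h=\xi^{-k}$, and $h'=\xi^{-k'}$, we write
$\beta_\nu(\phi,\phi')=[\phi,\phi']^t_{(\nu)}\,\xi^{-K-\nu}$.
\end{definition}

For $N=1$ and integers $k,k'\geq2$, these are the brackets
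of~\cite[Section~9]{RS}. To compute symbols, take exponentials with $b'=-b$, and
write $\beta_\nu(\phi,\phi')=\phi\phi'\,\mathbf B_\nu$. The operator $D_{m+m'}$
acts on $\phi\phi'$ by
\[
w_3=w_1+w_2+Q[b].
\]
The product $\star$ replaces $\xi$ by $\xi-b$ in the left factor. So
\eqref{ClosedForm} gives
\begin{equation}\label{Generating}
\Big(e^{-b\T(1-m^{-1}t)y}\,T_k(w_1\Delta_1)h\Big)
\Big(e^{-b\T(1+m'^{-1}t)y}\,T_{k'}(w_2\Delta_2)h'\Big)
=\sum_{\nu\geq0}T_{K+\nu}(w_3\Delta_3)\,\mathbf B_\nu,
\end{equation}
where
\[
\Delta_1=(t-tm^{-1}t)[y],\quad \Delta_2=-(t+tm'^{-1}t)[y],\quad
\Delta_3=\big((m-t)(m+m')^{-1}(t+m')\big)[y].
\]

\begin{theorem}\label{SpanN}
For $N\geq2$ and every $\nu\geq0$, the geometric brackets span $\RC_\nu$.
\end{theorem}
\begin{proof}
Restrict reduced symbols to $w_3=0$, that is, substitute $w_2=-w_1-Q[b]$. Let
$L\subset\mathcal P_\nu$ be the image of the span of the geometric brackets. By
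Lemma~\ref{Symbols}, it suffices to show that $L=\mathcal P_\nu$.

When $w_3=0$, the function $\mathbf B_\nu$ is the part of degree $-K-\nu$ in
$\xi$ of the left side of~\eqref{Generating}. Fix $v\in W$ and take
$\ell,\ell_0$ as in~\eqref{TopPole}. Let $h=\ell^{-1}\ell_0^{1-k}$ and
$h'=\ell_0^{-k'}$, and let $\Lambda$ extract the coefficient of
$\ell^{-1-\nu}\ell_0^{1-K}$. This monomial occurs only when all $\nu$
derivatives fall on $\ell^{-1}$. Hence $L$ contains
\[
\sum_{0\leq2l\leq\nu}
\frac{\big(b\T(1-m^{-1}t)v\big)^{\nu-2l}\ \big((t-tm^{-1}t)[v]\big)^l\ w_1^l}
{(\nu-2l)!\ 4^l\,l!\,(\hat k)_l}
\]
for every index $t$. Put $t=st_0$ with $t_0[v]=1$ and $s\in\CC$. The coefficient
of $s^j$ also lies in $L$. For $2j\leq\nu$, it is a nonzero multiple of
$w_1^j(b\T v)^{\nu-2j}$ plus terms of lower degree in $w_1$. Since $W$ is open,
the powers $(b\T v)^{\nu-2j}$ span all forms of their degree in $b$. Induction
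on $j$ gives $L=\mathcal P_\nu$.
\end{proof}

\section{The curve of geometric brackets}
\label{sec:Curve}

We return to the setting of~\cite{RS}. Let $N=1$, let $k,k'\in\ZZ$, and let
$mm'(m+m')\neq0$. Write $\nu=2n+\epsilon$ with $\epsilon\in\{0,1\}$, so that
$\dim\RC_\nu=n+1$.

\subsection{Explicit formula for the brackets}
For $e\in\ZZ$, put
\begin{align*}
F_e(\xi;c)&=\sum_{j\geq0}a_j(e)\,c^j\xi^{-e-2j},
&a_j(e)&=\frac{(e)_{2j}}{4^j\,j!\,(e-\frac12)_j},\\
F^*_e(\xi;c)&=\sum_{j\geq0}a^*_j(e)\,c^j\xi^{-e-2j},
&a^*_j(e)&=\frac{(e)_{2j}}{4^j\,j!\,(e+\frac32)_j}.
\end{align*}
Both $a_j(e)$ and $a_j^*(e)$ obey the following \emph{sign rule}. They are
positive if $e\geq1$. If $e\leq0$, they have sign $(-1)^j$ for $2j\leq-e$ and
vanish for $2j>-e$.

We introduce the coordinates
\[
(u_1,u_2,u_3)=\Big(1+\frac t{m'},\ \frac tm-1,\ -Qt\Big),\qquad
(V_1,V_2,V_3)=\frac1Q\,(w_1,w_2,-w_3).
\]
They satisfy $u_1+u_2+u_3=0$ and $V_1+V_2+V_3+b^2=0$. Set
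\[
c_1=u_2u_3V_1,\qquad c_2=u_3u_1V_2,\qquad c_3=u_1u_2V_3 .
\]
Let $B_\nu$ be the reduced symbol of $[\ ,\ ]^t_{(\nu)}$.
Then~\eqref{Generating} becomes
\begin{equation}\label{GeneratingOne}
F_k(\xi+u_2b;\,c_1)\ F_{k'}(\xi-u_1b;\,c_2)
=\sum_{\nu\geq0}B_\nu\,F_{K+\nu}(\xi;\,c_3),
\end{equation}
an identity of Laurent series in $\xi^{-1}$. It defines $B_\nu$ as a form of
degree $\nu$ in independent variables $u_1,u_2$, and the indices no longer
appear. Since $Q\ne0$, the map $t\mapsto(u_1:u_2)$ is an automorphism of
$\PP^1$. So we may use $u=(u_1:u_2)$ as the parameter.

Let $R$ be the coefficient of $b^\epsilon$ in $B_\nu(V_1,V_2,b)$. It is a binary
form of degree $n$ in $V_1,V_2$, and it determines the bracket by
Lemma~\ref{Symbols}. In formulas for $R$ we have $V_3=-V_1-V_2$. Put
\[
(k_1,k_2,k_3)=(k,\ k',\ 1-K-\nu),\qquad
a_{1,j}=a_j(k_1),\quad a_{2,j}=a_j(k_2),\quad a_{3,j}=a_j^*(k_3).
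\]

\begin{prop}\label{Explicit}
With $\Res$ denoting the coefficient of $\xi^{-1}$,
\[
B_\nu=\Res\ F_{k_1}(\xi+u_2b;c_1)\,F_{k_2}(\xi-u_1b;c_2)\,F^*_{k_3}(\xi;c_3).
\]
Consequently, with $e_\alpha=k_\alpha+2j_\alpha$,
\begin{equation}\label{Rformula}
R=\sum_{j_1+j_2+j_3=n}(u_1e_2-u_2e_1)^\epsilon\
a_{1,j_1}a_{2,j_2}a_{3,j_3}\ c_1^{j_1}c_2^{j_2}c_3^{j_3}.
\end{equation}
\end{prop}
\begin{proof}
Comparing coefficients shows that
\[
\del_\xi^2\big((\xi^2-c)F_e\big)=(e-1)(e-2)\,F_e,\qquad
(\xi^2-c)\,\del_\xi^2F^*_{1-e'}=(e'-1)(e'-2)\,F^*_{1-e'}.
\]
Derivatives have no residue, so $(e-e')(e+e'-3)\Res F_eF^*_{1-e'}=0$. Hence the
residue vanishes if $e-e'$ is even and nonzero. If $e-e'$ is odd, it vanishes
because the product is even in $\xi$. For $e=e'$ it is $1$. Now
multiply~\eqref{GeneratingOne} by $F^*_{k_3}(\xi;c_3)$ and take residues.
\end{proof}

The next lemma describes $R$ near the three points $u_\gamma=0$, which are
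$t=-m'$, $t=m$, and $t=0$.

\begin{lemma}\label{Triangular}
Let $(\alpha,\beta,\gamma)$ be a permutation of $(1,2,3)$, and take
$(u_\alpha,u_\beta,u_\gamma)=(1,-1-s,s)$. Write $R$ as a form in
$V_\alpha,V_\gamma$. The coefficient of $V_\alpha^jV_\gamma^{n-j}$ is
\[
\pm(k_\gamma+2n-2j)^\epsilon\,a_{\gamma,n-j}\,C_j\,s^j+O(s^{j+1}),
\qquad\text{where}\quad C_j=\sum_{l=0}^ja_{\alpha,l}\,a_{\beta,j-l}.
\]
\end{lemma}
\begin{proof}
We have $c_\alpha=-s(1+s)V_\alpha$, $c_\beta=-s(V_\alpha+V_\gamma)$, and
$c_\gamma=-(1+s)V_\gamma$. A term of~\eqref{Rformula} contributes only if
$j_\alpha+j_\beta\geq j$, and it is divisible by $s^{j_\alpha+j_\beta}$. So
modulo $s^{j+1}$ only the terms with $j_\gamma=n-j$ remain. If $\epsilon=1$,
then $e_1+e_2+e_3=0$, and so
$u_1e_2-u_2e_1=\pm(u_\alpha e_\gamma-u_\gamma e_\alpha)=\pm e_\gamma+O(s)$. The
sign depends only on the permutation.
\end{proof}

\subsection{The span}

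\begin{theorem}\label{SpanOne}
The brackets $[\ ,\ ]^t_{(\nu)}$, $t\in\CC$, span $\RC_\nu$ except in the
following two cases.
\begin{enumerate}
\item[(i)] If $k_1,k_2,k_3\leq0$, they all vanish.
\item[(ii)] If one of $k_1,k_2,k_3$ is $1$ and the other two are negative and
odd, they span a hyperplane.
\end{enumerate}
For $k,k'\geq1$, the derivatives
$\del_t^j\,[\ ,\ ]^t_{(\nu)}\big|_{t=0}$ for $0\leq j\leq n$ form a basis of
$\RC_\nu$.
\end{theorem}
\begin{proof}
The dimension of the span is the rank of the $n+1$ coefficients of $R$, viewed
as polynomials in the parameter. Polynomials with distinct orders of vanishing
at $s=0$ are linearly independent. Since $k_1+k_2+k_3=1-\nu$, at most two of the
$k_\alpha$ are positive. If none is, the three series in
Proposition~\ref{Explicit} are polynomials in $\xi$, and $B_\nu=0$.

Suppose $k_\alpha,k_\beta\geq1$. Then all $C_j$ are positive, and
$k_\gamma\leq-1-\nu$. So $a_{\gamma,n-j}\neq0$ and $k_\gamma+2n-2j<0$ for
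$0\leq j\leq n$. By Lemma~\ref{Triangular}, the coefficients of $R$ vanish to
the exact orders $0,1,\dots,n$, and the rank is $n+1$. For $\gamma=3$ the point
$s=0$ is $t=0$, which also proves the last assertion.

Suppose finally that $k_\gamma\geq1$ and $k_\alpha,k_\beta\leq0$. Then
$a_{\gamma,n-j}$ and $k_\gamma+2n-2j$ are positive. By the sign rule, all nonzero
terms of $C_j$ have sign $(-1)^j$. So $C_j\neq0$ exactly when
\[
j\leq J:=\lfloor-k_\alpha/2\rfloor+\lfloor-k_\beta/2\rfloor .
\]
We have $-k_\alpha-k_\beta=\nu-1+k_\gamma$. Outside case (ii) this gives
$2J\geq\nu-1$, so $J\geq n$ and the rank is $n+1$. In case (ii) it gives
$J=n-1$, so the rank is at least $n$. In that case every nonzero term
of~\eqref{Rformula} has $j_\gamma\geq1$. Thus $V_\gamma$ divides $R$, and the
rank is exactly $n$.
\end{proof}

In particular, for $\nu\geq2$ the nonzero brackets define a subvariety of
$\PP(\RC_\nu)$ of dimension exactly $1$, unless we are in case (i), or in
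case (ii) with $\nu=2$.

\subsection{Nonvanishing}
For the rest of the section, let $k,k'\geq1$. Abbreviate $F_e=F_e(\xi;1)$. Every
Laurent series $f$ in $\xi^{-1}$ has a unique expansion
$f=\sum_e\langle f\rangle_eF_e$. We need two lemmas, which are proved in
Appendix~\ref{sec:Appendix}.

\begin{lemma}\label{Positive}
For all $n\geq0$, we have $\langle F_kF_{k'}\rangle_{K+2n}>0$ and
$\langle(\del_\xi F_k)F_{k'}\rangle_{K+2n+1}<0$.
\end{lemma}

\begin{lemma}\label{Moments}
Let $\nu$ be odd, let $0<x_0<1$, and put
\[
I_j=\int_0^1x^{k-1+\nu-j}\,(1-x)^{k'-1}\,(x-x_0)^j\,dx\qquad(0\leq j\leq\nu).
\]
If $I_\nu\geq0$, then $I_j>0$ for all $j<\nu$.
\end{lemma}

\begin{prop}\label{NoBasePoint}
For $\nu\geq2$, the symbol $B_\nu$ is nonzero at every $u\in\PP^1$.
\end{prop}
\begin{proof}
If $u_\gamma=0$, then $R$ is a nonzero multiple of $V_\gamma^n$, by
Lemma~\ref{Triangular} and the sign rule. So assume $u_1u_2u_3\neq0$. At the
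point $V_\alpha=u_\alpha/(u_1u_2u_3)$ we have $c_1=c_2=c_3=1$.
By~\eqref{GeneratingOne}, the value of $R$ there is
\[
\langle F_kF_{k'}\rangle_{K+\nu}\qquad\text{or}\qquad
u_2\langle(\del_\xi F_k)F_{k'}\rangle_{K+\nu}
-u_1\langle F_k\,\del_\xi F_{k'}\rangle_{K+\nu},
\]
according as $\nu$ is even or odd. By Lemma~\ref{Positive}, this is nonzero
unless $\nu$ is odd and $u_1/u_2$ is real and positive.

In that case, scale $u$ so that $u_1+u_2=1$, and take $x_0=u_1$ in
Lemma~\ref{Moments}. Identity~\eqref{GeneratingOne} is unchanged under the
exchange $(k,u_1,V_1,b)\leftrightarrow(k',u_2,V_2,-b)$. This exchange reverses
the sign of $I_\nu$, as the substitution $x\mapsto1-x$ shows. So we may assume
$I_\nu\geq0$.

Evaluate $B_\nu$ at $b=V_1=-1$ and $V_2=V_3=0$. There $c_1=u_2$ and
$c_2=c_3=0$, so the value is the coefficient of $\xi^{-K-\nu}$ in
\[
\sum_{l\geq0}a_l(k)\,u_2^l\,(\xi-u_2)^{-k-2l}\,(\xi+u_1)^{-k'}.
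\]
For integers $p,q\geq1$, Euler's beta integral gives
\[
(\xi-u_2)^{-p}(\xi+u_1)^{-q}=\frac{(p+q-1)!}{(p-1)!\,(q-1)!}
\int_0^1\frac{x^{p-1}(1-x)^{q-1}}{\big(\xi-(x-u_1)\big)^{p+q}}\,dx .
\]
So the value is a linear combination of $I_\nu,I_{\nu-2},\dots,I_1$ with
positive coefficients. Since $\nu\geq3$, it is positive by Lemma~\ref{Moments}.
\end{proof}

The bound on $\nu$ is needed, since $B_1=(k'u_1-ku_2)\,b$ has a zero on $\PP^1$.

\subsection{The degree}

\begin{theorem}\label{Curve}
Let $k,k'\geq1$ be integers and let $\nu\geq2$. Then
$[\ ,\ ]^t_{(\nu)}\neq0$ for all $t\in\CC$. Let $\rho:\PP^1\to\PP(\RC_\nu)$ be
the resulting morphism. For $\nu=2,3$ it is a covering of $\PP^1$ of degree
$\nu$. For $\nu\geq4$ it is birational onto a curve of degree $\nu$ that lies in
no hyperplane.
\end{theorem}
\begin{proof}
By Proposition~\ref{NoBasePoint}, $\rho$ is given by forms of degree $\nu$ with
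no common zero. By Theorem~\ref{SpanOne}, its image $\mathcal C$ is a curve that
spans $\PP^n$, so $\deg\mathcal C\geq n$. Let $\delta$ be the degree of
$\PP^1\to\mathcal C$. Then $\delta\cdot\deg\mathcal C=\nu$, which settles $n=1$.
For $n\geq2$ it gives $\delta\leq(2n+1)/n<3$. It remains to exclude
$\delta=2$, where $\nu=2n$ and $\deg\mathcal C=n$.

Suppose $\delta=2$. We first show that $R$ is then the $n$-th power of a linear
form for every $u$. Write $R=\sum_jr_j(u)V_1^jV_2^{n-j}$. By L\"uroth's theorem,
$r_j=\tilde r_j\circ\varphi$, where $\varphi:\PP^1\to\PP^1$ has degree $2$ and
the $\tilde r_j$ are binary forms of degree $n$. Apply Lemma~\ref{Triangular}
with $(\alpha,\beta,\gamma)=(1,3,2)$. Here
\[
C_1=a_1(k)+a_1^*(k_3)=a_1(k)-a_1(K+\nu-2).
\]
This is nonzero, because $K+\nu-2\geq k+3$ and $a_1(e)=e(e+1)/(4e-2)$ satisfies
$a_1(1)=a_1(2)<a_1(3)<\cdots$. So at $u_2=0$ each $r_j$ vanishes to order at
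least $j$, and $r_1$ has a simple zero. In particular $\varphi$ is unramified
there. Likewise $\varphi$ is unramified at $u_1=0$, where $r_j$ vanishes to
order at least $n-j$.

These two points have different images under $\varphi$, since $\rho$ sends them
to $V_2^n$ and $V_1^n$. Choose coordinates $(x_1:x_2)$ in which the images are
$x_1=0$ and $x_2=0$. Then $\tilde r_j=\kappa_jx_1^jx_2^{n-j}$ with constants
$\kappa_j$. The curve passes through $(V_1+V_2)^n$ at $u_3=0$, so after
rescaling $x_1,x_2$ we have $\kappa_j=\binom nj$. Thus $R=(x_1V_1+x_2V_2)^n$, as
claimed.

By~\eqref{Rformula}, $R=P(c_1,c_2,c_3)$ for the ternary form
\[
P=\sum_{j_1+j_2+j_3=n}a_{1,j_1}a_{2,j_2}a_{3,j_3}\,c_1^{j_1}c_2^{j_2}c_3^{j_3},
\]
which does not depend on $u$. For $u_1u_2u_3\neq0$, the map $V\mapsto c$ is a
linear isomorphism onto the plane $\Pi_u=\{u_1c_1+u_2c_2+u_3c_3=0\}$. This plane
contains $\mathbf 1=(1,1,1)$, and $P(\mathbf 1)>0$ by Lemma~\ref{Positive}. So
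$P=P(\mathbf 1)\,\ell_u^n$ on $\Pi_u$, for a linear form $\ell_u$ with
$\ell_u(\mathbf 1)=1$. Differentiating at $\mathbf 1$ shows that $\ell_u$ is the
restriction of the fixed linear form $\ell=dP_{\mathbf 1}/(nP(\mathbf 1))$. The
union of the planes $\Pi_u$ is dense in $\CC^3$, so $P=P(\mathbf 1)\,\ell^n$.

Setting $c_3=0$, we see that the positive numbers
$\omega_j=j!\,a_j(k)\,(n-j)!\,a_{n-j}(k')$, $0\leq j\leq n$, form a geometric
progression. But
\[
\frac{\omega_{j+1}}{\omega_j}=\frac{q_k(j)}{q_{k'}(n-1-j)},
\qquad\text{where}\quad
q_k(j)=\frac{k+2j}{k+j-\frac12}\cdot\frac{k+2j+1}4 .
\]
For $k\geq1$ the first factor of $q_k(j)$ is nondecreasing in $j$, and the
second is strictly increasing. So $\omega_{j+1}/\omega_j$ is strictly
increasing. As $n\geq2$, this is a contradiction. Hence $\delta=1$.
\end{proof}

\begin{remark}
The family of Choie and Eholzer~\cite[Theorem~1.1]{CE} is a polynomial of degree
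at most $\lfloor\nu/2\rfloor$ in its parameter. For $\nu\geq4$, its image in
$\PP(\RC_\nu)$ therefore meets the curve of Theorem~\ref{Curve} in only finitely
many points.
\end{remark}

\appendix
\section{Two positivity lemmas}
\label{sec:Appendix}

\subsection{Linearization coefficients}
Let $\widehat C_p$ be the monic Gegenbauer polynomial of degree $p$ and
parameter $\sigma>0$. Dougall's formula, see~\cite[Theorem~6.8.2]{AAR}
or~\cite[(18.18.22)]{DLMF}, reads in this normalization
\[
\widehat C_p\,\widehat C_q=\sum_{n=0}^{\min(p,q)}
\frac{(\sigma)_n\,(-p)_n\,(-q)_n\,(p+q-2n+2\sigma)_n}
{4^n\,n!\,(1-\sigma-p)_n\,(1-\sigma-q)_n\,(p+q-2n+\sigma+1)_n}\
\widehat C_{p+q-2n}.
\]
Related formulas for functions of the second kind appear in~\cite{AKR}.

\begin{proof}[Proof of Lemma~\ref{Positive}]
For $\sigma=\frac32$ and $p\geq0$ we have $\widehat C_p=F_{-p}$. So for integers
$k,k'\leq-n$, Dougall's formula gives
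\[
\langle F_kF_{k'}\rangle_{K+2n}
=\frac{(\frac32)_n\,(k)_n\,(k')_n\,(K+n-2)_n}
{4^n\,n!\,(k-\frac12)_n\,(k'-\frac12)_n\,(K+n-\frac32)_n}\,.
\]
For fixed $n$, both sides are rational functions of $(k,k')$ without poles at
integer points; for the left side this follows from~\eqref{Rformula}. Hence the
identity holds for all integers $k,k'$. The right side is positive for
$k,k'\geq1$.

Next, comparing coefficients shows that
\[
-\del_\xi F_k=k\,F_{k+1}+\frac{k(k+1)}{4k^2-1}\,\big(-\del_\xi F_{k+2}\big).
\]
Iterating gives $-\del_\xi F_k=\sum_{l\geq0}d_lF_{k+1+2l}$ with all $d_l>0$.
The second inequality now follows from the first.
\end{proof}

\subsection{Moments}

\begin{proof}[Proof of Lemma~\ref{Moments}]
Clearly $I_j>0$ for even $j$. For $0\leq j<\nu$, put $p_j=k-1+\nu-j>0$. The
derivative of $x^{p_j}(1-x)^{k'}(x-x_0)^j$ has integral zero over $[0,1]$. Using
$x_0(1-x)=(1-x_0)x-(x-x_0)$, we can write this as
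\[
p_j\,I_{j+1}=b_j\,I_j+j(1-x_0)\,I_{j-1},\qquad
b_j=p_j(1-x_0)-k'x_0-j,
\]
where the last term of the recursion is absent for $j=0$. The numbers $b_j$ are
strictly decreasing.

Suppose $I_j\leq0$ for some odd $j<\nu$, and take the least such $j$. The
recursion at $j-1$ gives $b_{j-1}I_{j-1}\leq0$, so $b_{j-1}\leq0$. Hence
$b_l<0$ for all $l\geq j$. The recursion at $j+1,j+3,\dots,\nu-1$ now gives in
turn $I_{j+2}<0$, $I_{j+4}<0$, and finally $I_\nu<0$. This contradicts the
hypothesis.
\end{proof}

\end{document}
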